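\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\abstractname{Summary}

\begin{document}

\title[Rhombus tilings with a fixed rhombus]{Rhombus tilings of a hexagon which contain a fixed rhombus: the range of single sum formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the proportion of rhombus tilings of an arbitrary hexagon which contain an arbitrary fixed rhombus. We determine all linear families of hexagons and rhombi for which it is an indefinite hypergeometric sum. They include a new family, off the symmetry axis and away from the centre. For all other families, not even nested sums suffice. We also show that, among nondegenerate families, the $1/3$-phenomenon is the only case of a closed form.
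\end{abstract}

\maketitle

\section{Introduction}

By a theorem of MacMahon \cite{Mac}, a hexagon with sides $a,b,c,a,b,c$ and angles of $120^\circ$ has
\begin{equation}\label{eq:mac}
\prod_{i=1}^a\prod_{j=1}^b\prod_{k=1}^c\frac{i+j+k-1}{i+j+k-2}
\end{equation}
tilings by unit rhombi with angles $60^\circ$ and $120^\circ$. Counting the tilings which contain a fixed rhombus therefore amounts to finding their proportion.

Propp \cite{Pro} asked for a proof that this proportion is $1/3$ for the central rhombus of the hexagon with $a=b=2n-1$, $c=2n$. Proofs were given in \cite{CK,HG}. Ciucu, Fulmek and Krattenthaler \cite{CFK,FK1} found a single sum for $a=b$ and any rhombus on the symmetry axis through the sides of length $c$. Single sums for central and almost central rhombi are due to Fulmek and Krattenthaler \cite{FK2} and, for general $a,b,c$, to Fischer \cite{Fis}. For an arbitrary rhombus there are triple sums \cite{Fis,Joh} and a double contour integral \cite{Pet}. Krattenthaler \cite{Kra} conjectured that the proportion is $1/3$ plus a hypergeometric term whenever hexagon and rhombus differ by fixed amounts from a regular hexagon of side $2n$ and its centre. This ``$1/3$-phenomenon'' was recently proved by Sch\"onfelder \cite{Sch}.

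In this article we determine how far such formulas extend. Let the sides of the hexagon have lengths $a,b,c,a,b,c$ clockwise from the upper left, those of length $c$ being vertical. After a rotation we may assume that the short diagonal of the fixed rhombus is vertical. Let $p,t,u,r,q,v$ be the numbers of lattice strips which separate the rhombus from the six sides, in the same order. Then all rows and columns of
\begin{equation}\label{eq:R}
R=\begin{pmatrix}p&q&u\\ r&t&v\\ a-1&b-1&c\end{pmatrix}
\end{equation}
have sum $s=a+b+c-2$. We call a $3\times3$ integer matrix with equal row and column sums a \emph{magic square}. Every nonnegative magic square arises in this way, if $c=0$ is allowed. We write $P(R)$ for the proportion of tilings which contain the rhombus. The number of these tilings is $P(R)$ times \eqref{eq:mac}.

We begin with a simple symmetry which relates different hexagons. It is the counterpart of Regge's symmetry of the $3j$-symbols \cite{Reg}.

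\begin{thm}\label{thm:sym}
For every nonnegative magic square $R$ we have $P(R^\top)=P(R)$.
\end{thm}

For nonnegative integers $\alpha,\beta,\gamma$ with sum $\sigma$, and nonnegative integers $p,r,c$, put
\begin{gather*}
U(\alpha,\beta,\gamma)=\frac{\binom{2\alpha}{\alpha}\binom{2\beta}{\beta}\binom{2\gamma}{\gamma}}{(2\sigma+1)\binom{2\sigma}{\sigma}},\\
F(p,r,c)=\sum_{c/2\le j\le\min(p,r)}(2p+2r-4j+1)\,U(p-j,r-j,j).
\end{gather*}

\begin{thm}\label{thm:sums}
Let $R$ be as in \eqref{eq:R}.
\begin{enumerate}
\item[(i)] If $p=q$ and $r=t$, then $P(R)=F(p,r,c)$.
\item[(ii)] If $p=r$ and $q=t$, then $P(R)=F(p,q,c)$.
\item[(iii)] If $(p,q,u)=(a,b-1,c-1)$, then $P(R)=\frac12\bigl(1-F(a,b-1,a+b-c)\bigr)$.
\end{enumerate}
\end{thm}

Case (i) is the enumeration of \cite{CFK}, and case (ii) is Fischer's central rhombus. The two problems are thus transposes of each other. Case (iii) is new. Its rhombus exists whenever $a,b,c$ satisfy the strict triangle inequalities. For example, $(a,b,c)=(2,3,4)$ gives $9/35$.

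To state the main result we need some terminology. Sequences which agree for large $n$ are identified. A \emph{hypergeometric term} is a nonzero sequence $h$ with $h(n+1)/h(n)\in\C(n)$. A \emph{closed form} is a finite sum of hypergeometric terms. A \emph{single sum} is a sequence $C+\sum_{e\le n}h(e)$, where $h$ is a hypergeometric term or zero. The \emph{Liouvillian} sequences \cite{HS} form the smallest ring which contains the hypergeometric terms and is closed under shifts, indefinite summation and interlacing. In particular, all nested indefinite sums of hypergeometric terms are Liouvillian.

A \emph{family} is a sequence $R_n=nD+R_0$, nonnegative for large $n$, where $D\ne0$ and $R_0$ are magic squares.

\begin{thm}\label{thm:main}
For every family $R_n=nD+R_0$ the following are equivalent.
\begin{enumerate}
\item[(a)] $D$ has a zero entry, or two equal rows, or two equal columns.
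\item[(b)] $P(R_{2n})$ and $P(R_{2n+1})$ are single sums.
\item[(c)] $P(R_n)$ is Liouvillian.
\end{enumerate}
\end{thm}

A zero entry of $D$ means that a side, or the distance from the rhombus to a side, stays bounded. Two equal columns mean that the rhombus stays near a symmetry axis which cuts through two sides. Two equal rows mean that it stays near the centre, or near one of the two points whose distances from three alternate sides are the lengths of these sides. So single sums exist at any fixed offset from the positions in Theorem~\ref{thm:sums} and their images under rotations and reflections. Apart from degenerate families they exist nowhere else, whether inside, on or outside the arctic ellipse of \cite{CLP}.

Finally, we obtain a converse to the $1/3$-phenomenon.

\begin{thm}\label{thm:closed}
Let $R_n=nD+R_0$ be a family in which all entries of $D$ are positive. Then $P(R_n)$ is an interlacing of closed forms if and only if all entries of $D$ are equal.
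\end{thm}

The ``if'' part is Sch\"onfelder's theorem, of which we obtain a short proof on the way. We point out two limits of our results. Theorem~\ref{thm:main} concerns indefinite sums, like the one in \cite{CFK}, whose summand is independent of the upper limit. It says nothing about definite sums $\sum_e h(n,e)$. And we do not classify the closed forms when $D$ has a zero entry.

The theorems are proved in Section~2, subject to an irreducibility lemma, which is the hardest part. That lemma is proved in Section~3.

\section{Proofs of the theorems}

{\sc Proof of Theorem~\ref{thm:sym}}.
Consider the vertical lattice line through the short diagonal of the rhombus. Label its unit segments downwards by integers $\xi$, the diagonal having label $0$. The segments inside the hexagon form the support of
$$w(\xi)=\frac1{(p+\xi)!\,(t+\xi)!\,(q-\xi)!\,(r-\xi)!}.$$
In each tiling exactly $c$ of them are not diagonals of rhombi. By a theorem of Johansson \cite[Theorem~4.1]{Joh} (see also \cite{Gor}), the number of tilings in which these are $\xi_1<\dots<\xi_c$ is proportional to $\prod_{i<j}(\xi_j-\xi_i)^2\prod_iw(\xi_i)$. Transposition fixes $p,t,c$ and interchanges $q$ and $r$, so it does not change this distribution.\hfill\qed

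\medskip
We record the standard consequences of Johansson's theorem. Put $d=p+q+r+t=s+c$. Let $m_1,\dots,m_4$ be $p+q$, $r+t$, $p+r$, $q+t$, and let $m_0\ge c$ be their minimum. The orthogonal polynomials $H_0,\dots,H_{m_0}$ for $w$ are Hahn polynomials \cite[Sec.~9.5]{KLS}. They are given by the Rodrigues formula
\begin{equation}\label{eq:rod}
w(\xi)H_k(\xi)=\sum_j\frac{(-1)^j\binom kj}{(p+\xi-j)!\,(t+\xi-j)!\,(q-\xi-k+j)!\,(r-\xi-k+j)!}.
\end{equation}
With $(x)_k=x(x+1)\cdots(x+k-1)$, their leading coefficients and norms are
$$\ell_k=(-1)^k(d-2k+2)_k,\qquad \|H_k\|^2=\frac{k!\,(d-k+1)!}{(d-2k+1)\prod_{i=1}^4(m_i-k)!}.$$
The numbers $W_k=w(0)H_k(0)^2/\|H_k\|^2$ have sum $1$, and
\begin{equation}\label{eq:PW}
1-P(R)=\sum_{k<c}W_k,\qquad P(R)=\sum_{k\ge c}W_k.
\end{equation}

The limit in the next lemma is known (cf.\ \cite{CLP,Gor}). We include a short proof, which uses the Hahn difference operator as in \cite{Gor}.

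\begin{lem}\label{lem:limit}
Let $D$ have positive entries, and let $p,q,r,t,c,s$ refer to $D$. Then $0<P(R_n)<1$ for large $n$, and
$$\lim_{n\to\infty}P(R_n)=\frac1\pi\arccos\frac{cs-pt-qr}{2\sqrt{pqrt}}.$$
Here $\arccos$ is $0$ on $[1,\infty)$ and $\pi$ on $(-\infty,-1]$.
\end{lem}

\begin{proof}
We have $W_0>0$. Also $W_{m_0}>0$, since the orthogonal polynomial of top degree has no zero in the support. This gives the inequalities. For any $R$, the polynomial $H_k$ is an eigenfunction of
$$f\mapsto(q-\xi)(r-\xi)\bigl(f(\xi)-f(\xi+1)\bigr)+(p+\xi)(t+\xi)\bigl(f(\xi)-f(\xi-1)\bigr)$$
with eigenvalue $k(d+1-k)$, which increases with $k\le m_0$. So the $j$-th moment of the eigenvalue under the distribution $(W_k)$ is the $(0,0)$-entry of the $j$-th power of this tridiagonal operator. Take $R=R_n$ and divide the operator by $n^2$. Its entries near $\xi=0$ converge, and the moments tend to those of $pt+qr+2\sqrt{pqrt}\cos\phi$, with $\phi$ uniform on $[0,\pi]$. The eigenvalue with index $c$ is $c(s+1)$, and \eqref{eq:PW} finishes the proof.
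\end{proof}

{\sc Proof of Theorem~\ref{thm:sums}}.
We use Dixon's identity
\begin{equation}\label{eq:dixon}
\sum_k\frac{(-1)^k}{\prod_{x=\alpha,\beta,\gamma}(x+k)!\,(x-k)!}
=\frac{\sigma!}{\alpha!\,\beta!\,\gamma!\,(\alpha+\beta)!\,(\beta+\gamma)!\,(\alpha+\gamma)!}.
\end{equation}
In case (i) the weight $w$ is even, so $W_k=0$ for odd $k$. For $k=2j$ and $\xi=0$, the sum \eqref{eq:rod} is evaluated by \eqref{eq:dixon} with $(\alpha,\beta,\gamma)=(p-j,r-j,j)$. This gives $W_{2j}=(2\alpha+2\beta+1)U(\alpha,\beta,\gamma)$, and (i) follows from \eqref{eq:PW}. Case (ii) is its transpose.

In case (iii), the hexagon of $R^\top$ has sides $c,\,a+b-c,\,c$. The left half of its rhombus is a unit triangle at distance $a$ from the upper left and right sides, and at distance $b-1$ from the two opposite sides. This triangle is therefore symmetric about the axis through the sides of length $a+b-c$. In each tiling it is covered by one of three rhombi. Two of them are mirror images, each with proportion $P(R^\top)=P(R)$. The third lies on the axis and has proportion $F(a,b-1,a+b-c)$ by (i). (If it protrudes from the hexagon, then $r=0$ and this sum is empty.)\hfill\qed

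\bigskip
{\sc Proof of Theorem~\ref{thm:main}}. The implication from (b) to (c) is immediate. The rest takes four steps.

\smallskip
{\it Step 1. From the proportion to a Wronskian.}
For $z=(x_1,x_2,x_3,y_1,y_2,y_3)$ put
$$R(z)=\begin{pmatrix}x_1+y_2&x_2+y_1&x_3+y_3\\ x_3+y_1&x_1+y_3&x_2+y_2\\ x_2+y_3&x_3+y_2&x_1+y_1\end{pmatrix}.$$
Then $s=\sum_i(x_i+y_i)$ and $c=x_1+y_1$. The square \eqref{eq:R} is obtained from $z=(0,q-c,r-c,c,p,t)$. This $z$ is unique up to the \emph{translations} $x_i\mapsto x_i+j$, $y_i\mapsto y_i-j$, and for $R\ge0$ one of the translates is nonnegative. Inspection of the six pairs of parallel lines shows that $R(z)$ has two equal rows or columns if and only if the $x_i$, in some order, differ from the $y_i$ by a constant.

For integers $x_1,y_1$ and complex $x_2,x_3,y_2,y_3$ define a column vector by the finite sum
$$S(z)=\begin{pmatrix}S_0\\S_1\end{pmatrix}=\sum_{k\in\Z}\begin{pmatrix}1\\k\end{pmatrix}\tau(k),\qquad
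\tau(k)=\frac{(-1)^k}{\prod_i(x_i+k)!\,(y_i-k)!}.$$
Let $G(z)=\prod_{i,j}(x_i+y_j)!/s!$, and let $\partial$ be the derivative in the direction $(0,-1,-1,0,1,1)$. We claim that
\begin{equation}\label{eq:wron}
1-P(R(z))=G(z)\Bigl(\frac{c}{s+1}\,S_0^2-\det(S,\partial S)\Bigr).
\end{equation}

The right side is invariant under translations, so we may take $z=(0,q-c,r-c,c,p,t)$. The case $c=0$ is trivial. Let $J(\xi)$ be the polynomial obtained from $H_c(\xi)$ by inserting a factor $j$ in the sum \eqref{eq:rod}. Then $w(\xi)(H_c,J)^\top/c!$ is the value of $S$ at $z+\xi(0,-1,-1,0,1,1)$.

The product of $w$ and $(p+\xi)H_c-J$ is the right side of \eqref{eq:rod} with $k=c$ and with $p$ replaced by $p-1$. This is a $c$-th difference. Hence $(p+\xi)H_c-J$ is orthogonal to all polynomials of degree less than $c$, and its leading term is $(-1)^c(d-2c+1)_c\,\xi^{c+1}$. Division by $H_c$ now gives
$$J=(\lambda\xi+\lambda')H_c+\mu H_{c-1},\qquad \lambda=\frac c{s+1},\qquad
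\mu=(1-\lambda)\frac{\ell_{c-1}\|H_c\|^2}{\ell_c\|H_{c-1}\|^2},$$
where $\mu$ is found by taking the scalar product with $H_{c-1}$. The Christoffel--Darboux formula becomes
$$\sum_{k<c}\frac{H_k^2}{\|H_k\|^2}=\frac{\lambda H_c^2-(H_cJ'-JH_c')}{(1-\lambda)\|H_c\|^2}.$$
Together with \eqref{eq:PW}, this is \eqref{eq:wron}.

\smallskip
{\it Step 2. From the Wronskian to a recurrence.}
Put
$$X(k)=\prod_i(x_i+k),\qquad Y(k)=\prod_i(y_i-k),\qquad Q_z=X+Y.$$
Thus $Q_z$ is quadratic with leading coefficient $s$. Its discriminant is $(cs-pt-qr)^2-4pqrt$. Since $(X\tau)(k+1)=-(Y\tau)(k)$, we have $\sum_kQ_z(k)\tau(k)=0$.

Let $e$ be one of the six unit vectors. Replacing $z$ by $z-e$ multiplies $\tau$ by the corresponding factor $l_e(k)=x_i+k$ or $y_i-k$. Define the matrix $M_e(z)$ by $l_e(k)(1,k)^\top\equiv M_e(z)(1,k)^\top$ modulo $Q_z$. Then
\begin{equation}\label{eq:cont}
S(z-e)=M_e(z)S(z),\qquad G(z-e)\det M_e(z)=G(z).
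\end{equation}
Indeed, $\det M_e$ is the product of the values of $l_e$ at the roots of $Q_z$. This is $1/s$ times the product of the three entries of $R(z)$ which involve the coordinate $e$.

Denote the right side of \eqref{eq:wron} by $K(z)$. We have
$$\det(S,\partial S)(z-e)=\det M_e\cdot\det(S,\partial S)(z)+\det\bigl(M_eS,(\partial M_e)S\bigr)(z).$$
So the Wronskian cancels in $K(z-e)-K(z)$. By iteration we obtain, for every integer vector $\delta\ge0$,
\begin{equation}\label{eq:diff}
K(z)-K(z+\delta)=G(z)\,f_{z,\delta}\bigl(S(z+\delta)\bigr).
\end{equation}
Here $f_{z,\delta}$ is a quadratic form. Its coefficients are rational in $z$, and their denominators are products of factors $s+j$. Note that only \eqref{eq:cont} was used to derive \eqref{eq:diff}.

From now on we write $D=R(\delta)$ with $\delta\ge0$, and $R_n=R(z_n)$ with $z_n=n\delta+z_0$.

\smallskip
{\it Step 3. Condition {\rm(a)} implies {\rm(b)}.}
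If $D$ has a zero entry, then $\delta$ has coordinates $x_i=y_j=0$. The range of summation in $S(z_n)$ is then independent of $n$, and each summand is a rational function of $n$ divided by $\prod_{i=1}^6(n\delta_i)!$. By \eqref{eq:diff}, $P(R_{n+2})-P(R_n)$ is a hypergeometric term or zero.

Now let $D$ be positive with two equal rows or columns. After doubling $D$ and translating $\delta$, we may assume that the $x_i$ and the $y_i$ of $\delta$ are both permutations of a triple $(\alpha,\beta,\gamma)$ of positive integers. Then $S_1(n\delta)=0$ by symmetry, and \eqref{eq:dixon} gives $G(n\delta)S_0(n\delta)^2=(2n\sigma+1)U(n\alpha,n\beta,n\gamma)$. For fixed $z_0$, the matrices $M_e(n\delta+z_0)$ are invertible over $\C(n)$. Hence $S(n\delta+z_0)$ is a rational vector times $S_0(n\delta)$. By \eqref{eq:diff}, any two offsets $R_0,R_0'$ satisfy
\begin{equation}\label{eq:offset}
P(nD+R_0)-P(nD+R_0')\in\C(n)\cdot U(n\alpha,n\beta,n\gamma).
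\end{equation}
The choice $R_0'=R_0+D$ proves (b).

\smallskip
{\it Step 4. Condition {\rm(c)} implies {\rm(a)}.}
Let $D$ be positive. Let $A(n)\in GL_2(\C(n))$ be the product of matrices $M_e$ for which $S(z_{n-1})=A(n)S(z_n)$, and put $f_n=f_{z_{n-1},\delta}$. We need the following result, to be proved in Section~3.

\begin{lem}\label{lem:key}
Let $D$ have positive entries.
\begin{enumerate}
\item[(i)] If $D$ has neither two equal rows nor two equal columns, then there is no line $L(n)\subset\C(n)^2$ with $A(n)L(n)=L(n-1)$.
\item[(ii)] If the roots of $Q_\delta$ are not real, then $f_n$ does not vanish identically in $n$.
\end{enumerate}
\end{lem}

Suppose that (a) fails and (c) holds. If the roots of $Q_\delta$ are real, Lemma~\ref{lem:limit} shows that $P(R_n)$ tends to $0$ or $1$ without being eventually constant. So $f\ne0$ in all cases.

On the three-dimensional $\C(n)$-space of binary quadratic forms, define a semilinear bijection $T$ by $(Tg)_n(V)=g_{n+1}(A(n+1)^{-1}V)$. We claim that no power $T^m$, $m\ge1$, has a proper nonzero invariant subspace. The orthogonal complement of an invariant plane with respect to the discriminant is an invariant line, so we may suppose that $T^mg=\rho g$ with $\rho\in\C(n)$ and $g\neq0$. The discriminant $\Delta(n)$ of $g$ is then zero, or $\Delta(n+m)/\Delta(n)$ is a square. In the second case the order of $\Delta$ at a point is $m$-periodic modulo $2$, hence even. So $g$ splits over $\C(n)$. Its one or two lines of zeros are permuted by $m$ steps of the recurrence, and fixed by $2m$ steps. This contradicts Lemma~\ref{lem:key}(i) for $2mD$.

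In particular, $f,Tf,T^2f$ is a basis. Expressing $T^3f$ in this basis gives a recurrence of order three for
$$f_n(S(z_n))=\bigl(P(R_n)-P(R_{n-1})\bigr)/G(z_{n-1}).$$
This sequence is Liouvillian. It is nonzero, since otherwise every quadratic form would vanish on $S(z_n)$, and \eqref{eq:wron} would give $P(R_n)=1$.

We now apply a theorem of Hendriks and Singer \cite[Theorem~5.1]{HS}: \emph{a linear recurrence over $\C(n)$ with a nonzero Liouvillian solution has a nonzero solution which is an interlacing of hypergeometric terms and zero sequences.} Thus our recurrence has a solution $h$ with $h(n+m)=\rho(n)h(n)\ne0$ on some residue class modulo $m$, where $\rho\in\C(n)$. Define linear functionals $Z_n$ by $Z_n((T^jf)_n)=h(n+j)$ for $j=0,1,2$. Then $Z_{n+1}(g_{n+1})=Z_n((Tg)_n)$ for all $g$. The forms $g$ with $Z_n(g_n)=0$ on our residue class make up a $T^m$-invariant subspace. It does not contain $f$, so it is zero. But it contains $T^mf-\rho f$. Hence $f$ spans a $T^m$-invariant line, a contradiction.\hfill\qed

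\bigskip
{\sc Proof of Theorem~\ref{thm:closed}}.
If all entries of $R$ equal $2n-1$, then $P(R)=1/3$ by \cite[Corollary~3]{CFK}. So \eqref{eq:offset} with $\alpha=\beta=\gamma=1$ gives the $1/3$-phenomenon, and with it the ``if'' part.

For the converse, put $\Pi(\alpha,\beta,\gamma)=F(\alpha+\gamma,\beta+\gamma,2\gamma)$. By Theorem~\ref{thm:main}, $D$ has two equal rows or columns. The function $P$ is invariant under transposition and under interchange of the first two rows or columns. So we may assume that columns $1,2$ or rows $1,3$ of $D$ are equal. Replace $D$ by a suitable multiple. Then \eqref{eq:offset} and Theorem~\ref{thm:sums}(i) or (iii) show that $\Pi(n\mathbf v)$ is a closed form, where $\mathbf v=(\alpha,\beta,\gamma)$ is the triple of Step~3 in some order. We must show that $\alpha=\beta=\gamma$.

For $\alpha,\beta\ge0$ and $\gamma\ge1$, with $\Pi$ and $U$ taken as zero at negative arguments, we have
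\begin{align}
\Pi(\alpha,\beta,\gamma)-\Pi(\alpha-1,\beta-1,\gamma+1)&=(2\alpha+2\beta+1)\,U(\alpha,\beta,\gamma),\label{eq:d1}\\
\Pi(\alpha,\beta,\gamma)-\Pi(\alpha-1,\beta,\gamma)&=\frac{\gamma(2\beta+1)}{\alpha+\gamma}\,U(\alpha,\beta,\gamma),\label{eq:d2}
\end{align}
and the analogue of \eqref{eq:d2} for $\beta$. The first identity is the definition of $F$. For the second, call the right sides $g_1$ and $g_2$. The ratios
$$\frac{U(\alpha-1,\beta,\gamma)}{U(\alpha,\beta,\gamma)}=\frac{\alpha(2\sigma+1)}{(2\alpha-1)\sigma},\qquad
\frac{U(\alpha-1,\beta-1,\gamma+1)}{U(\alpha-1,\beta,\gamma)}=\frac{\beta(2\gamma+1)}{(2\beta-1)(\gamma+1)}$$
give the Wilf--Zeilberger relation
$$g_1(\alpha,\beta,\gamma)-g_1(\alpha-1,\beta,\gamma)=g_2(\alpha,\beta,\gamma)-g_2(\alpha-1,\beta-1,\gamma+1).$$
Summing it over the shifts by $(-j,-j,j)$, $0\le j\le\min(\alpha,\beta)$, proves \eqref{eq:d2}.

Hypergeometric terms whose ratios are not rational are linearly independent \cite[Sec.~5.6]{PWZ}. Since the differences of our closed form lie in $\C(n)U(n\mathbf v)$, it follows that
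\begin{equation}\label{eq:cf}
\Pi(n\mathbf v)=C+\rho(n)U(n\mathbf v),\qquad C\in\C,\ \rho\in\C(n).
\end{equation}
We compute $C$ by passing to negative $n$. Extend $U$ to complex arguments by
$$U(\alpha,\beta,\gamma)=\frac{\Gamma(\sigma+1)}{2\pi\,\Gamma(\sigma+\frac32)}\prod_{x=\alpha,\beta,\gamma}\frac{\Gamma(x+\frac12)}{\Gamma(x+1)}.$$
After division by $U$, the compatibility conditions between our three differences are rational identities, so they persist. For small $\varepsilon\ne0$ there is thus a function $\Pi_\varepsilon$ on $\Z^3$, with $\Pi_\varepsilon(0,0,1)=1/3$, whose differences are the right sides above, evaluated at the lattice point plus $\varepsilon\mathbf v$. As $\varepsilon\to0$, it tends to $\Pi$ at points with positive coordinates. The order in $\varepsilon$ of $U$ is the number of negative coordinates of the lattice point, diminished by $1$ if their sum is negative.

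Along the path
$$(0,0,1),\ (-1,0,1),\ (-1,-1,1),\ (0,0,0),\ (-1,0,0),\ (-1,-1,0),$$
the limits of $\Pi_\varepsilon$ are
$$\frac13,\quad 0,\quad 0,\quad 1,\quad \frac{\alpha}{\alpha+\gamma},\quad
\frac{\alpha}{\alpha+\gamma}-\frac{\alpha\gamma}{\sigma(\beta+\gamma)}.$$
For the last one we used $U((-1,0,0)+\varepsilon\mathbf v)\to-\alpha/\sigma$. From there we reach $-n\mathbf v$ by first lowering the first two coordinates and then taking steps $(1,1,-1)$. All these steps contribute $O(\varepsilon)$.

The difference of \eqref{eq:cf} in $n$, divided by $U(n\mathbf v)$, is a rational identity, so it remains valid at $n+\varepsilon$. Hence $\Pi_\varepsilon(n\mathbf v)-\rho(n+\varepsilon)U((n+\varepsilon)\mathbf v)$ is independent of $n\in\Z$. As $\varepsilon\to0$, it tends to $C$ for large positive $n$, while its second term tends to $0$ for large negative $n$. Therefore $C$ is the last limit displayed above, that is,
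$$C=\lambda\Bigl(1+\frac\gamma\sigma\Bigr),\qquad\text{where}\quad\lambda=\frac{\alpha\beta}{(\alpha+\gamma)(\beta+\gamma)}.$$

In particular $C$ is rational, and so $\rho\in\mathbb Q(n)$. By Lemma~\ref{lem:limit}, $\Pi(n\mathbf v)\to\phi/\pi$, where $0<\phi<\pi$ and $\cos\phi=1-2\lambda$. Since $n^2U(n\mathbf v)\to1/(2\pi\sqrt{\alpha\beta\gamma\sigma})$, equation \eqref{eq:cf} shows that $\phi-\pi C$ is algebraic. So is $e^{\ii(\phi-\pi C)}$, and Lindemann's theorem forces $\phi=\pi C$. A rational multiple of $\pi$ in $(0,\pi)$ with rational cosine is $\pi/3$, $\pi/2$ or $2\pi/3$ (see \cite{Niv} for both facts). So $(C,\lambda)$ is $(\frac13,\frac14)$, $(\frac12,\frac12)$ or $(\frac23,\frac34)$. As $C>\lambda$, only the first pair is possible. It gives $\alpha+\beta=2\gamma$ and $\alpha\beta=\gamma^2$, whence $\alpha=\beta=\gamma$.\hfill\qed

\section{Proof of Lemma~\ref{lem:key}}

The idea, which goes back to Birkhoff's connection matrix, is to compare solutions of the recurrence near $n=+\infty$ and near $n=-\infty$. The passage from $n$ to $-n$ is used for gamma product formulas of ${}_2F_1$-series in \cite{Iwa}. The pairing in Step~2 belongs to the duality relations studied in \cite{BJ,TV}. It is known that the ${}_3F_2(1)$-series with unrestricted parameters is not a gamma product (see \cite{EI}). Here, however, we have to treat each one-parameter family separately.

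Steps 1 and 2 construct the solutions and compute their pairing. Step~3 gives their asymptotics. Part (i) is proved in Steps 4 and 5, and part (ii) in Step~6.

\smallskip
{\it Step 1. Barnes integrals.}
For $\varphi$ in the span of $e^{\pm\ii\pi k}$ put
$$E_\varphi(z)=\frac1{2\pi\ii}\int_{-\ii\infty}^{\ii\infty}\begin{pmatrix}1\\k\end{pmatrix}I(k)\,dk,\qquad
I(k)=\varphi(k)\prod_i\Gamma(x_i+k)\Gamma(y_i-k),$$
where the contour separates the increasing from the decreasing sequences of poles. The integral is holomorphic as long as no $x_i+y_j$ is a nonpositive integer. From $(YI)(k+1)=-(XI)(k)$ and a shift of the contour we get $\int Q_zI\,dk=0$. Therefore
\begin{equation}\label{eq:Erec}
E_\varphi(z+e)=M_e(z)E_\varphi(z).
\end{equation}
Let $\iota=\operatorname{diag}(1,-1)$. Then $M_e(-z)=-\iota M_e(z)\iota$. Hence
$$E^*_\varphi(z):=\iota E_{\varphi(-\,\cdot)}(-z)=\frac1{2\pi\ii}\int\begin{pmatrix}1\\k\end{pmatrix}\varphi(k)\prod_i\Gamma(-x_i-k)\Gamma(k-y_i)\,dk$$
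satisfies $E_\varphi^*(z-e)=-M_e(z)E_\varphi^*(z)$.

\smallskip
{\it Step 2. A duality relation.}
Reduce the polynomial
$$\mathcal B(k,k')=\frac{Y(k)X(k')-X(k)Y(k')}{k-k'}$$
modulo $Q_z(k)$ and $Q_z(k')$. The coefficients of the result define a bilinear form $\langle\ ,\ \rangle_z$ on $\C^2$, rational in $z$.

For $k_0\in\C$ and $\Re s>3$, let $S^{k_0}(z)$ be defined like $S(z)$, but with summation over $k\in k_0+\Z$ and with sign $(-1)^{k-k_0}$. It converges because $\tau(k)=O(|k|^{-\Re s-3})$, and it satisfies the first recurrence in \eqref{eq:cont}. We claim that
\begin{equation}\label{eq:pair1}
\langle S^{k_0}(z),E_\varphi(z)\rangle_z=-\varphi(k_0).
\end{equation}
By analytic continuation we may assume that all $\Re x_i,\Re y_j$ are positive and that $0<\Re k_0<1$. With $\Psi(k,k')=(X\tau)(k)\,(YI)(k')/(k-k')$ we have
$$\tau(k)I(k')\mathcal B(k,k')=\Psi(k+1,k'+1)-\Psi(k,k').$$
Sum over $k$ and integrate over $\Re k'=0$. The result is the sum of the residues of $\sum_k\Psi(k,k')$ in the strip $0<\Re k'<1$. The only pole is $k'=k_0$, with residue $-(X\tau)(k_0)(YI)(k_0)=-\varphi(k_0)$. This proves \eqref{eq:pair1}.

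Consequently, for $\Re s>3$ the form is nondegenerate, the $S^{k_0}$ span $\C^2$, and $\varphi\mapsto E_\varphi(z)$ is bijective. It follows that the products of matrices $M_e$ in \eqref{eq:cont} and \eqref{eq:Erec} depend only on the endpoints of the lattice path, and that
\begin{equation}\label{eq:inv}
\langle M_e(z+e)V,V'\rangle_z=\langle V,M_e(z)V'\rangle_{z+e}.
\end{equation}

Put $\Sigma(k)=\prod_i\sin\pi(x_i+k)\sin\pi(y_i-k)$. Apply the reflection formula to the integrand of $E_\varphi^*$ and close the contour to the right. For generic $z$ with $\Re s>3$ this gives
$$E_\varphi^*=-\pi^6\sum_i\operatorname{Res}_{k=-x_i}(\varphi/\Sigma)\cdot S^{-x_i}.$$
By \eqref{eq:pair1}, $\langle E^*_\varphi,E_\psi\rangle_z=\pi^6\sum_i\operatorname{Res}_{k=-x_i}(\varphi\psi/\Sigma)$. Now substitute
$$w=e^{2\pi\ii k},\quad\xi_i=e^{-2\pi\ii x_i},\quad\eta_j=e^{-2\pi\ii y_j},\quad\varphi\psi=\alpha_1w+\alpha_0+\alpha_{-1}w^{-1}.$$
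Up to a nonzero constant factor we obtain the identity of meromorphic functions
\begin{equation}\label{eq:pair2}
\langle E^*_\varphi(z),E_\psi(z)\rangle_z=e^{-\ii\pi s}(\alpha_1C_1+\alpha_0C_0+\alpha_{-1}C_{-1}).
\end{equation}
Here $C_d(\xi,\eta)$ is the sum of the residues of $w^{d-1}/\prod_i(1-\xi_i/w)(1-\eta_iw)$ at the points $\xi_i$. It is a rational function, regular when all $\xi_i\eta_j\ne1$. With $h_r$ the complete homogeneous symmetric functions, we have
\begin{gather}
C_d(\xi,\eta)=\sum_{r\ge0}h_{r+d}(\xi)h_r(\eta)\qquad\text{if all }|\xi_i\eta_j|<1,\label{eq:Cser}\\
C_d(1/\xi,1/\eta)=-C_{-d}(\xi,\eta)\prod_i\xi_i\eta_i.\label{eq:Cinv}
\end{gather}
The second formula comes from the substitution $w\mapsto1/w$.

\smallskip
{\it Step 3. Asymptotics.}
From now on $x_i,y_j,s,X,Y,Q$ refer to $\delta$. In Steps 3--5 we may permute the $x_i$, permute the $y_j$, translate, and interchange $x$ with $y$ (together with $k\mapsto-k$). Let $x_1\le x_2\le x_3$ and $y_1\le y_2\le y_3$. On the plane cut along $(-\infty,-x_1]$ and $[y_1,\infty)$ put
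$$\Phi(\kappa)=\sum_i\bigl((x_i+\kappa)\log(x_i+\kappa)+(y_i-\kappa)\log(y_i-\kappa)\bigr)-\ii\pi\kappa.$$
On the cuts we use boundary values from above. Then
$$\Phi'=\log|X/Y|+\ii(\omega-\pi),\qquad\omega=\sum_i\bigl(\arg(x_i+\kappa)-\arg(y_i-\kappa)\bigr).$$
We have $\omega<0$ in the lower half-plane and $0<\omega<3\pi$ in the upper one. A root $\kappa_0$ of $Q$ in the upper half-plane therefore has $\omega=\pi$ and $\Phi'(\kappa_0)=0$. It has $\Re\kappa_0<y_2$, since each $y_j\le\Re\kappa_0$ contributes at least $\pi/2$ to $\omega$. Moreover, $Q>0$ on $[-x_1,y_1]$ and on $[y_2,\infty)$. Using the symmetries, we may thus assume that $y_1=0<x_1$ and that one of the following cases holds.
\begin{enumerate}
\item[(I)] $Q$ has a root $\kappa_0$ with $\Im\kappa_0>0$ and $-x_1<\Re\kappa_0<y_2$.
\item[(II)] $Q$ has a double root $\kappa_0\in(0,y_2)$.
\item[(III)] $Q$ has roots $0<\kappa_1<\kappa_2<y_2$.
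\end{enumerate}
On $(0,y_2)$ we have $\Phi'=\log(1+Q/|Y|)$, which has the sign of $Q$.

Let $\varrho=\Re\kappa_0$ in cases (I) and (II), and $\varrho=\kappa_2$ in case (III). On the half-line $\varrho+\ii t$, $t>0$, the derivative of $\Re\Phi$ is $\pi-\omega$. Now $\Im(X\overline Y)=|XY|\sin\omega$ is an odd polynomial in $t$ of degree at most $5$, so it has at most two positive zeros, counted with multiplicity. As $\omega$ starts at a value $\le\pi$ and tends to $3\pi$, one of these zeros has $\omega=2\pi$. So $\omega-\pi$ has at most one positive zero, and it is simple. In case (I) it is $\Im\kappa_0$. In case (II) there is none, since $t^3$ divides the polynomial. In case (III) there is none either, since $\Phi''(\kappa_2)>0$ makes $\omega-\pi$ positive for small $t$. In all cases, $\Re\Phi$ has its unique maximum on the closed half-line at the root of $Q$.

Consider cases (I) and (II), and write $E_\pm$ for $E_\varphi$ with $\varphi=e^{\mp\ii\pi k}$. Then $E_-(z)=\overline{E_+(\bar z)}$. Let $E^0_\pm$ be the first component, and let $\mu_\pm$ be the \emph{slope}, that is, the second component divided by the first. Take the path which rises vertically from infinity to $\min(\varrho,0)$, follows the real axis to $\varrho$, and rises vertically from there. Along it, $\Re\Phi$ increases up to $\kappa_0$ and then decreases. By continuity we can push the path off the cut, passing to the left of $0$, so that $\kappa_0$ remains the only maximum. Near $\kappa_0$ we bend it into directions of descent. In case (II), where $\Phi'''(\kappa_0)>0$, it then arrives from a direction slightly less than $\pi$ and leaves in the direction $\pi/3$.

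We use this path, with $k=m\kappa$, for $E_+(m\delta+\zeta)$, where $m\to\infty$ through integers and $\zeta$ lies in a compact subset of $\C^6$. In case (II) we cut the corner at $\Im k=m^{1/3}$, where Stirling's formula is still valid. By that formula, $I(m\kappa)$ is asymptotic to
$$(2\pi)^3m^{s(\zeta)-3}(m/e)^{sm}e^{m\Phi(\kappa)}\frac{g_\zeta(\kappa)}{\sqrt{X(\kappa)Y(\kappa)}},\qquad
g_\zeta(\kappa)=\prod_i(x_i+\kappa)^{\zeta_i}(y_i-\kappa)^{\zeta_{3+i}}.$$
The saddle point method gives, uniformly in $\zeta$,
\begin{gather}
E^0_+(m\delta+\zeta)\sim C\,m^{s(\zeta)-\chi}(m/e)^{sm}e^{m\Phi(\kappa_0)}g_\zeta(\kappa_0),\label{eq:as1}\\
\mu_+(m\delta+\zeta)=\begin{cases}m\kappa_0+C'+\partial_\zeta\kappa_0+o(1)&\text{in case (I)},\\
m\kappa_0+m^{2/3}(w_0+o(1))&\text{in case (II)}.\end{cases}\label{eq:as2}
\end{gather}
Here $C\ne0$ and $C'$ are independent of $\zeta$, and $\chi$ is $5/2$ in case (I) and $7/3$ in case (II). The term $\partial_\zeta\kappa_0=-g_\zeta'/(g_\zeta\Phi'')(\kappa_0)$ is the derivative of the root $\kappa_0$ as $\delta$ moves in the direction $\zeta$. The number $w_0$ comes from the ratio of $\int we^{w^3}dw$ to $\int e^{w^3}dw$, taken from $-\infty$ to $e^{\ii\pi/3}\infty$. It is a positive multiple of $e^{\ii\pi/3}-1$, and so is not real.

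Since $\Phi'(\kappa_0)=0$, we have $g_{\nu\delta}(\kappa_0)=e^{\nu\Phi(\kappa_0)}$. Put $\theta=\Im\Phi(\kappa_0)$. Then, for $n=m+\nu$ with $\nu\in\C$ fixed,
\begin{equation}\label{eq:as3}
E^0_+(n\delta)/E^0_-(n\delta)\sim(C/\overline C)\,e^{2\ii\theta n}.
\end{equation}

In case (III) take $\varphi=\sin\pi k$. It cancels the poles of $\Gamma(-k)$, so the contour may be moved to $\Re k=m\kappa_2$. Put $\lambda_j=e^{\Re\Phi(\kappa_j)}=g_\delta(\kappa_j)$. Then $\lambda_1>\lambda_2>0$, and Stirling's formula gives
\begin{equation}\label{eq:as4}
E_{\sin}((m+\nu)\delta)=O\bigl(m^{O(1)}(m/e)^{sm}\lambda_2^m\bigr).
\end{equation}

\smallskip
{\it Step 4. Part {\rm(i)} in cases {\rm(I)} and {\rm(II)}.}
The recurrences for different $z_0$ are equivalent over $\C(n)$, so let $z_0=0$. Suppose that an invariant line $L(n)$ exists. Let $B(n)$ be the product of matrices $M_e$ for which $E_\varphi((n+1)\delta)=B(n)E_\varphi(n\delta)$. By \eqref{eq:inv} and Step~1, both
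$$L^\perp(n)=\{V':\langle L(n),V'\rangle_{n\delta}=0\}\qquad\text{and}\qquad\iota L(-n)$$
are rational lines invariant under $B$.

Consider any such line, with slope $\mu(n)\in\C(n)\cup\{\infty\}$. For large $\Re n$ it is spanned by $\Lambda(n)E_+(n\delta)+E_-(n\delta)$, where
$$\Lambda=-\frac{E^0_-}{E^0_+}\cdot\frac{\mu-\mu_-}{\mu-\mu_+}$$
takes values in $\C\cup\{\infty\}$. Invariance means that $\Lambda$ has period $1$. By \eqref{eq:as2} and \eqref{eq:as3}, $e^{2\ii\theta n}\Lambda(n)$ tends along $n=m+\nu$ to a limit in $\C\cup\{\infty\}$ which is independent of $\nu$. If the limit is $0$ or $\infty$, then periodicity shows that $\Lambda$ is identically $0$ or $\infty$. Otherwise $e^{2\ii\theta}=1$, and $e^{2\ii\theta n}\Lambda(n)$ is constant. In either case the line is spanned by $E_\varphi(n\delta)$, where $\varphi$ is a fixed nonzero combination of $e^{\pm\ii(\pi k+\theta n)}$. By analytic continuation this holds for generic $n\in\C$.

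So $L^\perp(n)$ is spanned by some $E_\psi(n\delta)$ and $L(n)$ by some $E^*_\varphi(n\delta)$, with $\varphi,\psi$ of this form. Their pairing vanishes identically. We absorb $\theta$ by the real translation $x_i\mapsto x_i-\theta/\pi$, $y_j\mapsto y_j+\theta/\pi$, and take $n$ imaginary. Then \eqref{eq:pair2} yields constants $\alpha_d$, not all zero, such that
$$\alpha_1C_1+\alpha_0C_0+\alpha_{-1}C_{-1}=0\qquad\text{for }\xi_i=t^{x_i},\ \eta_j=t^{y_j},\ t>0,\ t\ne1.$$
By \eqref{eq:Cinv}, the same holds with $\alpha_1$ and $\alpha_{-1}$ interchanged.

Let $0<t<1$. By \eqref{eq:Cser}, all $C_d$ are positive. As $t\to0$, we have $C_0\to1$, while $C_1$ and $C_{-1}$ are asymptotic to $t^{x_1}$ and $t^{y_1}$, times the multiplicities of $x_1$ and $y_1$. Subtracting the two relations leaves two possibilities.

The first is that $\alpha_1=\alpha_{-1}$, and so $C_1+C_{-1}=NC_0$ with a constant $N>0$. Then $\min(x_1,y_1)=0$. By symmetry let $y_1=0<x_1$. Then $N$ is the number of $j$ with $y_j=0$, and
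$$0=\sum_{r\ge0}h_r(\xi)\cdot[w^{r+1}]\,\frac{1-Nw+w^2}{\prod_j(1-\eta_jw)}.$$
For $N=1,2,3$ the fraction equals, respectively,
$$\frac{1+w^2/(1-w)}{(1-\eta_2w)(1-\eta_3w)},\qquad\frac1{1-\eta_3w},\qquad\frac1{1-w}-\frac w{(1-w)^3}.$$
In each case the coefficients of $w,w^2,\dots$ have constant sign and do not all vanish. This is a contradiction.

The second possibility is that $C_1=C_{-1}$. Then $x_1=y_1>0$. Suppose that $x\ne y$. Let $i$ be the first index at which they differ, say $x_i<y_i$. In
$$C_1-C_{-1}=\sum_{r\ge0}\bigl(h_{r+1}(\xi)h_r(\eta)-h_r(\xi)h_{r+1}(\eta)\bigr),$$
the term $r=0$ is asymptotic to a positive multiple of $t^{x_i}$. The other terms add up to $O(t^{x_i+2x_1})$. This is impossible, so $x=y$. Hence $D$ has two equal rows or columns, contrary to the hypothesis.

\smallskip
{\it Step 5. Part {\rm(i)} in case {\rm(III)}.}
Let $L$ and $B$ be as at the beginning of Step~4. After conjugation by $\operatorname{diag}(1,n)$ and division by $n^s$, both $A(n)$ and $B(n)$ tend to the matrix of multiplication by $g_\delta$ modulo $Q$. This matrix has eigenvectors $(1,\kappa_j)^\top$ and eigenvalues $\lambda_j$. So an invariant rational line has slope $\mu(n)\sim\kappa_jn$ for $j=1$ or $2$, and the recurrence acts on $(1,\mu)^\top$ with a multiplier $\sim\lambda_jn^s$. We say that the line has type $j$.

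If $L$ has type $2$, so does $\iota L(-n)$. If $L$ has type $1$, then $A$ acts on the quotient by $L$ with a multiplier $\sim\lambda_2n^s$, and $L^\perp$ has type $2$ by \eqref{eq:inv}. Thus $B$ has an invariant line of type $2$. Let $\mu$ be its slope. The determinant of $(1,\mu(n))^\top$ and $E_{\sin}(n\delta)$ satisfies a first order recurrence with multiplier $\sim\lambda_1n^s$. By \eqref{eq:as4} it must vanish. Hence $E_{\sin}(n\delta)$ has rational slope, and then so does $E^*_{\sin}(n\delta)$. The pairing of these two vectors is therefore the product of their first components and a rational function $\rho(n)$.

On the other hand, this pairing is given by \eqref{eq:pair2} with $\eta_1=1$ and with $\varphi\psi$ proportional to $w-2+w^{-1}$. Summing \eqref{eq:Cser} by means of $h_r(\eta_2,\eta_3)=(\eta_2^{r+1}-\eta_3^{r+1})/(\eta_2-\eta_3)$, we find that $C_1-2C_0+C_{-1}$ equals
$$\frac{\eta_2\eta_3\prod_i(1-\xi_i)-(1-\eta_2)(1-\eta_3)(1-\xi_1\xi_2\xi_3\eta_2\eta_3)}{\prod_i(1-\xi_i\eta_2)(1-\xi_i\eta_3)}.$$
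At $z=n\delta$ the numerator is, up to a nonvanishing factor,
$$\Theta(n)=\sin(\pi y_2n)\sin(\pi y_3n)\sin(\pi sn)-\prod_i\sin(\pi x_in).$$
We have $x_1x_2x_3<X(\kappa_1)=|Y(\kappa_1)|<sy_2y_3$. So $\Theta(n)>0$ for small $n>0$, whereas $\Theta(1/s)<0$. Hence $\Theta$ has a zero $n_0\in(0,1/s)$, and none of the numbers $sn_0$ and $(x_i+y_j)n_0$ is an integer.

The pairing therefore vanishes at $n=n_0+m$ for all large integers $m$. At these points $E_{\sin}(n\delta)\ne0$ by \eqref{eq:pair1}. Also $E^*_{\sin}(n\delta)\ne0$, because all matrices $M_e$ are finite and invertible on $-n_0\delta+\Z^6$, so that \eqref{eq:Erec} links $E_{\sin}(-n\delta)$ to a nonzero vector. Since the slopes are rational, the first components are nonzero for large $m$. Thus $\rho$ has infinitely many zeros. Then $\rho=0$, and $\Theta$ vanishes identically. This contradiction completes the proof of (i).

\smallskip
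{\it Step 6. Part {\rm(ii)}.}
We are in case (I). Formulas \eqref{eq:as1} and \eqref{eq:as2} are preserved by the symmetries used in Step~3, so we may return to the original $\delta$. As functions of a general $z$, the vector $\iota E_+(-z)$ and the scalar $G^*(z)=\Gamma(-s)/\prod_{i,j}\Gamma(-x_i-y_j)$ satisfy \eqref{eq:cont}, apart from a sign in the first equation. Let $K^*(z)$ be the right side of \eqref{eq:wron} formed with these in place of $S$ and $G$. It satisfies \eqref{eq:diff} with the same quadratic form. If $f_n$ vanished identically, then $K^*(z_{-m})$ would be constant for large $m$.

However,
$$K^*(z)=G^*(z)\,E^0_+(-z)^2\Bigl(\frac{c(z)}{s(z)+1}-(\partial\mu_+)(-z)\Bigr).$$
Put $z=z_{-m}$. By Stirling's formula and \eqref{eq:as1}, the modulus of the product of the first two factors is asymptotic to $C\lambda^m/m$, with positive constants $C$ and $\lambda$. Formula \eqref{eq:as2} is uniform and holomorphic in $\zeta$, so it may be differentiated. The last factor therefore tends to $c/s-\partial\kappa_0$. Now $\Re\kappa_0=(e_2(y)-e_2(x))/(2s)$, where $e_2$ is the second elementary symmetric function. Hence $\Re\partial\kappa_0=(s+c)/(2s)$, which exceeds $c/s$. So $|K^*(z_{-m})|$ is asymptotic to a positive multiple of $\lambda^m/m$, and cannot be constant.

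This proves (ii), and with it Lemma~\ref{lem:key}.\hfill\qed

\end{document}
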